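\documentclass[12pt, onecolumn, draftclsnofoot]{IEEEtran}

\usepackage{amsmath, amssymb, amsthm, bm}

\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\sem}{\mathrm{sem}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\usepackage{hyperref}

\title{Semantic Security of Modular BRI Schemes via the Posterior Distribution of the Seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the one-shot bound of Wiese and Boche on the semantic security leakage of wiretap codes built from biregular irreducible (BRI) functions. The divergence to be bounded is read as the information which the eavesdropper has about the seed. If the eavesdropper is also told whether the smoothing event has occurred, the bound follows from two elementary estimates of the seed's posterior distribution and one application of Jensen's inequality. No inequalities between divergences of subnormalized measures are needed. The resulting bound is slightly stronger than the original one: an error term and a restriction on the smoothing parameter disappear. The passage from this bound to the secrecy capacity of discrete and Gaussian wiretap channels is shortened as well. The Ramanujan graphs used there are replaced by a polynomial hash function, whose spectrum is bounded by counting roots. This function is efficiently computable and invertible, and its seed is as long as its input.
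\end{abstract}

\section{Introduction}

\subsection{Semantic security}

A wiretap code \cite{Wyner} has to convey a message reliably over one noisy channel while hiding it from an eavesdropper at the output of a second one. It provides \textit{semantic security} \cite{BTV} if the mutual information between the message and the eavesdropper's observation is small for every message distribution.

\subsection{Seeded modular coding schemes}

A \textit{seeded modular coding scheme} leaves reliability to an error-correcting code and secrecy to a function $f(s,x)$ of a public random seed $s$ and a code message $x$. The confidential message $m$ is encoded as a random solution $x$ of $f(s,x)=m$.

Wiese and Boche \cite{WB} studied \textit{biregular irreducible functions}, for which the pairs $(s,x)$ with $f(s,x)=m$ form a connected biregular graph for each message $m$. Their central result \cite[Theorem 15]{WB} is a one-shot bound on the leakage.\footnote{Statement numbers refer to the arXiv version of \cite{WB}.} Its main term is the product of an eigenvalue, which only depends on $f$, and a smoothed R\'enyi quantity, which only depends on the code and the eavesdropper's channel. From this bound they deduce that such schemes achieve the secrecy capacity of discrete and Gaussian wiretap channels.

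\subsection{The earlier proof}

The proof in \cite{WB} adapts the proof of the channel leftover hash lemma of Tyagi and Vardy \cite[Lemma 4]{TV}. It works with the distribution of the channel output given the seed, and has three stages:
\begin{enumerate}
    \item The log-sum inequality is used to discard atypical input-output pairs. This leaves subnormalized measures \cite[Lemma 37]{WB}.
    \item Kullback-Leibler divergence is compared with R\'enyi $2$-divergence for such measures \cite[Lemmas 11 and 12]{WB}. This produces an additional error term and restricts the smoothing parameter.
    \item The R\'enyi divergence is expressed as an integral of quadratic forms and bounded spectrally \cite[Lemmas 38 and 39]{WB}.
\end{enumerate}
We know of no other proof of the bound in its full generality. Related bounds hold for functions defined by group homomorphisms \cite[Lemma 21]{HM} and by combinatorial designs \cite{Mosaics}. The quantum analog in \cite{Quantum} is weaker than the classical bound, as its authors point out.

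\subsection{Contributions}

\paragraph{The one-shot bound}

We reverse the conditioning and work with the distribution of the seed given the channel output. Atypical pairs are not discarded. Instead, the eavesdropper receives a bit which says whether the pair is typical. The posterior distributions then remain probability vectors on finite sets. The first stage above becomes the inequality $I(S\wedge Z)\leq I(S\wedge Z,J)$, the second is not needed, and the third becomes one line about a single vector. The whole proof is contained in Section \ref{sect:main_proof} and uses no auxiliary lemma. It gives the original bound without the additional error term and without the restriction on the smoothing parameter.

\paragraph{Construction of biregular irreducible functions}

The functions used in \cite{WB} to achieve capacity rest on the theorem of Marcus, Spielman and Srivastava \cite{MSS} or, for special rates, on a character sum estimate of Katz \cite{Katz}. They are not known to be efficiently computable. We observe that a polynomial hash function has the same asymptotic parameters at all rates, for elementary reasons.

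\paragraph{Asymptotic performance}

The coding theorem follows from the one-shot bound by Markov's inequality, without the max-information estimates of \cite{TV}. Neither this step nor the construction is used in the proof of the one-shot bound. They are included so that the whole route to the secrecy capacity can be checked here. The theorem of \cite{WB} on decompositions into exactly Ramanujan graphs is not needed on this route, and we do not reprove it.

\subsection{Origin of the tools}

Bounding an entropy by a collision probability after handing the adversary auxiliary information is the ``spoiling knowledge'' technique of Bennett, Brassard, Cr\'epeau and Maurer \cite{BBCM}. Our contribution is to apply it to the seed, for a fixed message. The eigenvalue estimate is the standard one for a step on an expander \cite{HLW} and also underlies the proof in \cite{WB}. The form of smoothing is that of \cite{TV}, and the reduction of semantic security to a bound for single messages is that of \cite{WB}.

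Up to a truncation and a random offset, the function in Section \ref{sect:poly} is a polynomial dual universal hash function of Hayashi and Tsurumaru \cite{HT}. Its Fourier analysis is the small-bias argument of Dodis and Smith \cite{DS}. Without the truncation, its graphs are Wenger graphs, whose spectrum was determined by Cioab\u a, Lazebnik and Li \cite{CLL}. Offsets have been added to hash functions for similar purposes in \cite{HM,ACFU}.

\subsection{Overview}

Section \ref{sect:prelims} fixes the notation. The one-shot bound is stated in Section \ref{sect:BRI}, the polynomial function is analyzed in Section \ref{sect:poly}, and Section \ref{sect:asymptotics} draws the asymptotic conclusions. The proof of the one-shot bound in Section \ref{sect:main_proof} can be read directly after Section \ref{sect:BRI}. The coding theorem is proved in Section \ref{sect:coding_proof}, and Section \ref{sect:conclusion} concludes the paper.

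\section{Preliminaries}\label{sect:prelims}

\subsection{Basic definitions and notation}

We follow the notation of \cite{WB}. Logarithms written $\log$ have base $2$. Mutual information is denoted by $I(X\wedge Y)$, Kullback-Leibler divergence by $D(\cdot\Vert\cdot)$, and the uniform distribution on a finite set $\mc X$ by $P_{\mc X}$. Distributions on finite sets are treated as column vectors, $\lVert\cdot\rVert$ is the Euclidean norm, and $\bm 1$ is the all-one vector.

\subsection{Channels}

A channel $W:\mc X\to\mc Z$ into a measurable space $\mc Z$ is given by probability densities $w(\cdot\vert x)$ with respect to a common measure $\mu$. We write $VW$ for the channel $V$ followed by $W$, where every $V(\cdot\vert s)$ has finite support. For an input distribution $P$, the output distribution of $W$ is $PW$, and $I(P,W)$ is the mutual information between input and output. If $K:\mc S\to\mc Z$ has a finite input alphabet and $R$ is a distribution on $\mc Z$, then
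\[
    D(K\Vert R\vert P_{\mc S})=\frac{1}{\lvert\mc S\rvert}\sum_{s\in\mc S}D\bigl(K(\cdot\vert s)\Vert R\bigr).
\]

Let $\mc X$ be finite and $0\leq\varepsilon<1$. An \textit{$\varepsilon$-truncation} $\tilde W$ of $W$ is a family of measurable functions $\tilde w(\cdot\vert x)$ satisfying
\[
    0\leq\tilde w(z\vert x)\leq w(z\vert x),\qquad\int\tilde w(z\vert x)\,\mu(dz)\geq1-\varepsilon
\]
for all $x$ and $z$. Its \textit{conditional R\'enyi $2$-divergence} is
\begin{equation}\label{eq:D2}
    D_2(\tilde W\Vert P_{\mc X}\tilde W\vert P_{\mc X})
    =\log\int\frac{\sum_x\tilde w(z\vert x)^2}{\sum_x\tilde w(z\vert x)}\,\mu(dz),
\end{equation}
where $0/0=0$. The \textit{$\varepsilon$-smooth} divergence $D_2^\varepsilon(W\Vert P_{\mc X}W\vert P_{\mc X})$ of \cite{WB} is the infimum of \eqref{eq:D2} over those $\varepsilon$-truncations which have the form $\tilde w(z\vert x)=w(z\vert x)1_{\{(x,z)\in\mc T\}}$ for a set $\mc T\subset\mc X\times\mc Z$.

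\section{Biregular Irreducible Functions}\label{sect:BRI}

\subsection{Biregular irreducible functions}

For finite sets $\mc S,\mc X,\mc N$, a function $f:\mc S\times\mc X\to\mc N$ and $m\in\mc N$, let $B_{f,m}$ be the $\mc S\times\mc X$ matrix with entries $1_{\{f(s,x)=m\}}$.

\begin{defn}[\cite{WB}]
The function $f$ is \textit{biregular irreducible} with \textit{regularity set} $\mc M\subset\mc N$ if there are positive integers $d_{\mc S},d_{\mc X}$ such that for all $m\in\mc M$,
\begin{enumerate}
    \item each row of $B_{f,m}$ has $d_{\mc S}$ ones and each column has $d_{\mc X}$ ones,
    \item the second-largest eigenvalue modulus $\lambda_2(f,m)$ of
    \[
        P_{f,m}=\frac{1}{d_{\mc S}d_{\mc X}}B_{f,m}^TB_{f,m}
    \]
    is less than $1$.
\end{enumerate}
\end{defn}

The matrix $P_{f,m}$ is symmetric and positive semidefinite with $P_{f,m}\bm 1=\bm 1$. So $\lambda_2(f,m)$ is its largest eigenvalue on the orthogonal complement of $\bm 1$. Counting the ones of $B_{f,m}$ by rows and by columns gives
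\begin{equation}\label{eq:count}
    d_{\mc S}\lvert\mc S\rvert=d_{\mc X}\lvert\mc X\rvert.
\end{equation}
We denote by $Q_{f,m}:\mc S\to\mc X$ the channel with transition matrix $B_{f,m}/d_{\mc S}$. By \eqref{eq:count}, $P_{\mc S}Q_{f,m}=P_{\mc X}$.

\subsection{Modular BRI schemes}

A \textit{wiretap channel} consists of a channel $T:\mc A\to\mc Y$ to the receiver and a channel $U:\mc A\to\mc Z$ to the eavesdropper. Let $(\phi,\psi)$ be an error-correcting code for $T$ with message set $\mc X$. The encoder $\phi:\mc X\to\mc A$ may be a channel with finitely many outputs, called codewords, and the decoder $\psi:\mc Y\to\mc X$ is a mapping. A code with more messages is first restricted to $\lvert\mc X\rvert$ of them.

The \textit{modular BRI scheme} $\Pi(f,\phi,\psi)$ has message set $\mc M$. Given the seed $s$ and the message $m$, the sender draws $x$ from $Q_{f,m}(\cdot\vert s)$ and encodes it with $\phi$. The receiver maps the channel output $y$ to $f(s,\psi(y))$. The maximal error probability of the scheme is therefore at most that of $(\phi,\psi)$. The eavesdropper observes the seed $S$, which is uniform on $\mc S$, and the output $Z$ of the channel $W=\phi U$. The \textit{semantic security leakage} is
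\[
    L_\sem(\Pi(f,\phi,\psi))=\max_{P_M}I(M\wedge Z,S),
\]
where the message $M$ is independent of $S$.

\subsection{Security by biregular irreducible functions}

\begin{thm}\label{thm:main}
Let $f:\mc S\times\mc X\to\mc N$ be biregular irreducible with regularity set $\mc M$, let $W:\mc X\to\mc Z$ be a channel and $0\leq\varepsilon<1$. For all $m\in\mc M$ and all $\varepsilon$-truncations $\tilde W$ of $W$,
\begin{equation}\label{eq:main}
    D(Q_{f,m}W\Vert P_{\mc X}W\vert P_{\mc S})
    \leq\log\Bigl(1+\lambda_2(f,m)2^{D_2(\tilde W\Vert P_{\mc X}\tilde W\vert P_{\mc X})}\Bigr)
    +\varepsilon\log\frac{\lvert\mc X\rvert}{d_{\mc S}}.
\end{equation}
\end{thm}

\begin{proof}
See Section \ref{sect:main_proof}.
\end{proof}

Using $\log(1+t)\leq t/\ln2$ and taking the infimum over the sets $\mc T$, we obtain
\begin{equation}\label{eq:WB}
    D(Q_{f,m}W\Vert P_{\mc X}W\vert P_{\mc S})
    \leq\frac{\lambda_2(f,m)}{\ln2}\,2^{D_2^\varepsilon(W\Vert P_{\mc X}W\vert P_{\mc X})}
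    +\varepsilon\log\frac{\lvert\mc X\rvert}{d_{\mc S}}.
\end{equation}
Theorem 15 of \cite{WB} is inequality \eqref{eq:WB} for $0<\varepsilon<1-e^{-1}$, with the positive term $-(1-\varepsilon)\log(1-\varepsilon)$ added on the right. Thus Theorem \ref{thm:main} contains it in full, and the next corollary contains \cite[Corollary 16]{WB}.

\begin{cor}\label{cor:sem}
With $W=\phi U$, the leakage $L_\sem(\Pi(f,\phi,\psi))$ is at most the maximum over $m\in\mc M$ of the right-hand side of \eqref{eq:main}, and likewise of \eqref{eq:WB}.
\end{cor}

\begin{proof}
Since $P_{\mc S}Q_{f,m}=P_{\mc X}$ for each $m$, the distribution of $Z$ is $P_{\mc X}W$ whatever $P_M$ is. As $M$ and $S$ are independent,
\[
    I(M\wedge Z,S)=I(M\wedge Z\vert S)\leq I(M,S\wedge Z)
    =\sum_mP_M(m)D(Q_{f,m}W\Vert P_{\mc X}W\vert P_{\mc S}).\qedhere
\]
\end{proof}

\begin{rem}
Suppose that $W$ reveals its input with probability $\varepsilon$ and otherwise outputs an erasure symbol. Then the left-hand side of \eqref{eq:main} equals $\varepsilon\log(\lvert\mc X\rvert/d_{\mc S})$. If $\tilde W$ is the truncation to the erasure symbol, the first term on the right is at most $\lambda_2(f,m)/\ln2$. So the remaining error term has the right size.
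\end{rem}

\begin{rem}
The stage of the earlier proof which we avoid is a delicate one. Lemma 12 of \cite{WB} asserts that
\[
    D(K\Vert R\vert P_{\mc S})\leq D_2(K\Vert R\vert P_{\mc S})-(1-\varepsilon)\log(1-\varepsilon)
\]
for subnormalized $K$ and $R$ whenever each $K(\cdot\vert s)$ has mass at least $1-\varepsilon$. As stated, this fails if every $K(\cdot\vert s)$ equals $R$ and has mass $1-\varepsilon$. The left-hand side is then $0$, and the right-hand side is $\varepsilon\log(1-\varepsilon)<0$. By \eqref{eq:WB}, the theorem deduced from the lemma is nevertheless correct.
\end{rem}

\section{A Polynomial Biregular Irreducible Function}\label{sect:poly}

Let $b,k$ be positive integers, $j=\lceil k/b\rceil$, and let $\mbb F$ be the field with $2^b$ elements. Fix an $\mbb F_2$-linear surjection $\kappa:\mbb F^j\to\mbb F_2^k$, for instance the one which keeps the first $k$ of the $jb$ bits. On $\mc S=\mc X=\mbb F\times\mbb F_2^k$, define
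\begin{equation}\label{eq:poly}
    g\bigl((a,c),(v,y)\bigr)=y+c+\kappa(va,va^2,\ldots,va^j)\in\mbb F_2^k.
\end{equation}
To evaluate $g$ takes $j$ field multiplications. The same is true of sampling from $Q_{g,m}$, where one draws $v$ uniformly and solves for $y$.

\begin{thm}\label{thm:poly}
If $j<2^b$, then $g$ is biregular irreducible with regularity set $\mbb F_2^k$ and $d_{\mc S}=d_{\mc X}=2^b$, and $\lambda_2(g,m)\leq j2^{-b}$ for all $m$.
\end{thm}

\begin{proof}
The equation $g=m$ can be solved uniquely for $y$ and also for $c$, which gives the degrees. For $a\in\mbb F$, consider the $\mbb F_2$-subspace
\[
    \mc V_a=\bigl\{\bigl(v,\kappa(va,\ldots,va^j)\bigr):v\in\mbb F\bigr\}\subset\mc X.
\]
Given $x$ and $a$, exactly one $c$ satisfies $g((a,c),x)=m$, and the set of all inputs mapped to $m$ under this seed is $x+\mc V_a$. Hence every $h:\mc X\to\mbb R$ satisfies
\[
    (P_{g,m}h)(x)=2^{-2b}\sum_{a\in\mbb F}\sum_{x'\in\mc V_a}h(x+x').
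\]
The characters $(-1)^{\ell}$, where $\ell:\mc X\to\mbb F_2$ is linear, therefore form an orthogonal eigenbasis. The eigenvalue belonging to $\ell$ is the fraction of those $a$ for which $\ell$ vanishes on $\mc V_a$.

Let $\ell\neq0$. Since $\kappa$ is onto, $\ell(v_0,\kappa(v_1,\ldots,v_j))$ is a nonzero $\mbb F_2$-linear functional on $\mbb F^{j+1}$. The trace form of $\mbb F$ over $\mbb F_2$ is nondegenerate, so this functional equals $\Tr(\sum_{i=0}^jp_iv_i)$ for some $p_i\in\mbb F$ which are not all zero. Thus $\ell$ vanishes on $\mc V_a$ if and only if $\Tr(v\sum_ip_ia^i)=0$ for all $v$, that is, if and only if $\sum_ip_ia^i=0$. This equation has at most $j$ solutions $a$.
\end{proof}

\section{Asymptotic Consequences}\label{sect:asymptotics}

\subsection{Memoryless wiretap channels}

A blocklength-$n$ scheme for $(T,U)$ is a scheme for the memoryless extensions $(T^n,U^n)$. The wiretap channel is \textit{discrete} if all alphabets are finite. It is \textit{Gaussian} if $T$ and $U$ add Gaussian noise of variances $\sigma_T^2$ and $\sigma_U^2$ and all codewords $a\in\mbb R^n$ must satisfy $\lVert a\rVert^2\leq n\Gamma$.

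A sequence of codes \textit{achieves the rate} $r$ if its rates have lower limit at least $r$ and its maximal error probabilities tend to $0$. A sequence of modular BRI schemes does so \textit{with semantic security} if, in addition, $L_\sem$ tends to $0$. We denote by $T_{P,\delta}^n$ the set of words in $\mc A^n$ in which the relative frequency of each letter $a$ differs from $P(a)$ by at most $\delta$.

\subsection{Asymptotics for biregular irreducible functions}

The next two theorems correspond to Theorem 30 and Lemmas 31 and 32 of \cite{WB}.

\begin{thm}\label{thm:sequence}
For all $r\geq0$ and $0\leq t<1$, there are biregular irreducible functions $f_n:\mc S_n\times\mc X_n\to\mc M_n$ of the form \eqref{eq:poly}, in particular with $\lvert\mc S_n\rvert=\lvert\mc X_n\rvert$, such that
\begin{equation}\label{eq:sequence}
    \frac{\log\lvert\mc X_n\rvert}{n}\to r,\qquad
    \frac{\log\lvert\mc M_n\rvert}{\log\lvert\mc X_n\rvert}\to1-t,\qquad
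    \liminf_{n\to\infty}\frac{-\log\max_m\lambda_2(f_n,m)}{\log\lvert\mc X_n\rvert}\geq t.
\end{equation}
\end{thm}

\begin{proof}
Put $L=\lceil rn+\sqrt n\,\rceil$, and apply Theorem \ref{thm:poly} with $k=\lceil(1-t)L\rceil$ and $b=\lceil tL+\log L\rceil+1$. Then $j\leq k\leq L$, so $j2^{-b}\leq2^{-tL-1}<1$. Moreover, $\log\lvert\mc M_n\rvert=k$ and $\log\lvert\mc X_n\rvert=b+k=L+O(\log L)$.
\end{proof}

\begin{thm}\label{thm:coding}
Let $(f_n)$ be any sequence of biregular irreducible functions whose regularity sets $\mc M_n$ and eigenvalues satisfy \eqref{eq:sequence}. Let $(\phi_n,\psi_n)$ be blocklength-$n$ codes for $T$ achieving a rate greater than $r$. Assume that $tr>C$, where one of the following holds:
\begin{enumerate}
    \item $(T,U)$ is discrete and $C=\max_PI(P,U)$.
    \item $(T,U)$ is discrete, all codewords lie in $T_{P,\delta}^n$ for some $P$ and $\delta>0$, and $C=I(P,U)+\gamma(\delta)$ with
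    \[
        \gamma(\delta)=\log(1+\delta)+\delta\lvert\mc A\rvert\log\frac{(1+\delta)\lvert\mc Z\rvert}{\delta}.
    \]
    \item $(T,U)$ is Gaussian and $C=\frac12\log(1+\Gamma/\sigma_U^2)$.
\end{enumerate}
Then the schemes $\Pi(f_n,\phi_n,\psi_n)$ achieve the rate $(1-t)r$ with semantic security, and their leakage decreases exponentially in $n$.
\end{thm}

\begin{proof}
See Section \ref{sect:coding_proof}.
\end{proof}

The secrecy capacity of a discrete wiretap channel is the maximum of $I(P,VT)-I(P,VU)$ over discrete channels $V$ into $\mc A$ and their input distributions $P$ \cite{CK78}. That of a Gaussian one is the positive part of $\frac12\log(1+\Gamma/\sigma_T^2)-\frac12\log(1+\Gamma/\sigma_U^2)$ \cite{LH}.

\begin{cor}\label{cor:capacity}
On discrete and Gaussian wiretap channels, every rate below the secrecy capacity is achieved with semantic security by modular BRI schemes built from the functions \eqref{eq:poly}.
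\end{cor}

\begin{proof}
We may assume that the capacity is positive. In the discrete case, let $P$ and $V$ attain it. For any $\delta>0$, every rate below $I(P,VT)$ is achieved on $VT$ by codes whose codewords lie in $T_{P,\delta}^n$ \cite[Chapter 6]{CK}. Since $\gamma(\delta)\to0$ as $\delta\to0$, we can choose $\delta$, $r$ and $t<1$ such that $r$ is slightly below $I(P,VT)$ and $tr$ is slightly above $I(P,VU)+\gamma(\delta)$. Now apply Theorem \ref{thm:sequence} and case 2) of Theorem \ref{thm:coding} to $(VT,VU)$, and count $V^n$ as part of the encoder. In the Gaussian case, use case 3) in the same way. Here, every rate below $\frac12\log(1+\Gamma/\sigma_T^2)$ is achieved on $T$ by codes obeying the power constraint \cite[Chapter 7]{Gallager}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main_proof}

\subsection{The posterior distribution of the seed}

Let $(S,X)$ be uniformly distributed on $\{(s,x):f(s,x)=m\}$, and let $Z$ be the output of $W$ for the input $X$. By biregularity, $S$ and $X$ are both uniform and $P_{X\vert S}=Q_{f,m}$. The left-hand side of \eqref{eq:main} is therefore $I(S\wedge Z)$.

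Let $J$ be a bit which, given $(S,X,Z)$, equals $1$ with probability $\tilde w(Z\vert X)/w(Z\vert X)$. (For a truncation by a set $\mc T$, this is the indicator of $(X,Z)\in\mc T$.) Then $\mbb P[J=0]\leq\varepsilon$.

Let the random vectors $\pi_{\mc X}$ and $\pi_{\mc S}$ be the conditional distributions of $X$ and $S$ given $(Z,J)$. Since $(Z,J)$ depends on $S$ only through $X$, we have $\pi_{\mc S}=B_{f,m}\pi_{\mc X}/d_{\mc X}$. Together with \eqref{eq:count}, this yields
\begin{align}
    \lvert\mc S\rvert\max_s\pi_{\mc S}(s)
    &\leq\frac{\lvert\mc S\rvert}{d_{\mc X}}=\frac{\lvert\mc X\rvert}{d_{\mc S}},\label{eq:max}\\
    \lvert\mc S\rvert\,\lVert\pi_{\mc S}\rVert^2
    &=\lvert\mc X\rvert\,\pi_{\mc X}^TP_{f,m}\pi_{\mc X}
    \leq1+\lambda_2(f,m)\lvert\mc X\rvert\,\lVert\pi_{\mc X}\rVert^2.\label{eq:collision}
\end{align}
For the last inequality, split $\pi_{\mc X}$ into $\bm 1/\lvert\mc X\rvert$ and a vector orthogonal to $\bm 1$, whose norm is at most $\lVert\pi_{\mc X}\rVert$.

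\subsection{Completion of the proof}

We use \eqref{eq:max} where $J=0$ and \eqref{eq:collision} where $J=1$:
\begin{align*}
    I(S\wedge Z)\leq I(S\wedge Z,J)
    &=\mbb E\log\bigl(\lvert\mc S\rvert\pi_{\mc S}(S)\bigr)\\
    &\stackrel{(a)}{\leq}\mbb E\log\Bigl(1+J\bigl(\lvert\mc S\rvert\pi_{\mc S}(S)-1\bigr)\Bigr)+\varepsilon\log\frac{\lvert\mc X\rvert}{d_{\mc S}}\\
    &\stackrel{(b)}{\leq}\log\Bigl(1+\lambda_2(f,m)\,\mbb E\bigl[J\lvert\mc X\rvert\,\lVert\pi_{\mc X}\rVert^2\bigr]\Bigr)+\varepsilon\log\frac{\lvert\mc X\rvert}{d_{\mc S}}.
\end{align*}
Step $(a)$ applies \eqref{eq:max} on the event $J=0$. Step $(b)$ is Jensen's inequality, followed by $\mbb E[\pi_{\mc S}(S)\vert Z,J]=\lVert\pi_{\mc S}\rVert^2$ and \eqref{eq:collision}.

Finally, the joint density of $(X,Z,J)$ at $(x,z,1)$ is $\tilde w(z\vert x)/\lvert\mc X\rvert$. Hence $\pi_{\mc X}$ is proportional to $\tilde w(Z\vert\cdot)$ when $J=1$, and
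\[
    \mbb E\bigl[J\lvert\mc X\rvert\,\lVert\pi_{\mc X}\rVert^2\bigr]
    =\int\Bigl(\sum_x\tilde w(z\vert x)\Bigr)\frac{\sum_x\tilde w(z\vert x)^2}{\bigl(\sum_x\tilde w(z\vert x)\bigr)^2}\,\mu(dz)
    =2^{D_2(\tilde W\Vert P_{\mc X}\tilde W\vert P_{\mc X})}
\]
by \eqref{eq:D2}. This proves \eqref{eq:main}.\hfill$\square$

\section{Proof of Theorem \ref{thm:coding}}\label{sect:coding_proof}

The rate is given by \eqref{eq:sequence}, and reliability is inherited from the codes. It remains to bound the leakage. Fix $C<\theta'<\theta<tr$, and let $u$ be the density of $U$.

\subsection{Choice of a reference distribution}

For a distribution $R$ on $\mc Z$ with density $\rho$ and for $\alpha>0$, put
\[
    \Delta_\alpha(a)=\frac1\alpha\log\int u(z\vert a)^{1+\alpha}\rho(z)^{-\alpha}\,\mu(dz).
\]
We claim that $R$ and $\alpha$ can be chosen such that, for all $n$ and all codewords $(a_1,\ldots,a_n)$,
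\begin{equation}\label{eq:reference}
    \frac1n\sum_{i=1}^n\Delta_\alpha(a_i)\leq\theta'.
\end{equation}

For a discrete channel, $\Delta_\alpha(a)\to D(U(\cdot\vert a)\Vert R)$ as $\alpha\to0$, and there are only finitely many letters $a$. So it is enough to find an $R$ with $\frac1n\sum_iD(U(\cdot\vert a_i)\Vert R)\leq C$ which is positive on every output that can occur.

In case 1), take the output distribution of a capacity-achieving input distribution for $U$. It satisfies $D(U(\cdot\vert a)\Vert R)\leq C$ for all $a$ \cite[Theorem 4.5.1]{Gallager}.

In case 2), take $R=(PU+\delta P_{\mc Z})/(1+\delta)$. Then
\begin{align*}
    \sum_aP(a)D(U(\cdot\vert a)\Vert R)&\leq I(P,U)+\log(1+\delta),\\
    \max_aD(U(\cdot\vert a)\Vert R)&\leq\log\frac{(1+\delta)\lvert\mc Z\rvert}{\delta}.
\end{align*}
Each letter $a$ has relative frequency at most $P(a)+\delta$ in a codeword, so the required bound follows.

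In case 3), let $R$ be centered Gaussian with variance $\tau^2=\sigma_U^2+\Gamma$. Completing the square gives
\[
    \Delta_\alpha(a)\ln2=\ln\frac{\tau}{\sigma_U}+\frac{(1+\alpha)a^2}{2(\tau^2+\alpha\Gamma)}-\frac{1}{2\alpha}\ln\Bigl(1+\frac{\alpha\Gamma}{\tau^2}\Bigr).
\]
By the power constraint, the left-hand side of \eqref{eq:reference} is at most $\Delta_\alpha(\sqrt\Gamma)$. This tends to $\log(\tau/\sigma_U)=C$ as $\alpha\to0$, which proves the claim.

\subsection{Truncation}

Let $u^n$ and $\rho^n$ be the product densities. By Markov's inequality and \eqref{eq:reference}, every codeword $a=(a_1,\ldots,a_n)$ satisfies
\[
    U^n\bigl(\{z:u^n(z\vert a)>2^{n\theta}\rho^n(z)\}\big\vert a\bigr)
    \leq2^{-\alpha n\theta}\prod_{i=1}^n2^{\alpha\Delta_\alpha(a_i)}
    \leq2^{-\alpha n(\theta-\theta')}=:\varepsilon_n.
\]
Consequently,
\[
    \tilde w_n(z\vert x)=\sum_a\phi_n(a\vert x)\,u^n(z\vert a)\,1_{\{u^n(z\vert a)\leq2^{n\theta}\rho^n(z)\}}
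\]
is an $\varepsilon_n$-truncation of $\phi_nU^n$. Since $\tilde w_n(z\vert x)\leq2^{n\theta}\rho^n(z)$, the integral in \eqref{eq:D2} is at most $2^{n\theta}$. Corollary \ref{cor:sem} now gives
\[
    L_\sem(\Pi(f_n,\phi_n,\psi_n))
    \leq\frac{2^{n\theta}}{\ln2}\max_m\lambda_2(f_n,m)+\varepsilon_n\log\lvert\mc X_n\rvert.
\]
By \eqref{eq:sequence}, $\max_m\lambda_2(f_n,m)\leq2^{-n(tr-o(1))}$ and $\log\lvert\mc X_n\rvert=O(n)$. As $\theta<tr$, both terms decrease exponentially.\hfill$\square$

\section{Conclusion}\label{sect:conclusion}

\subsection{Summary}

For a fixed message, the divergence which controls the leakage of a modular BRI scheme is the mutual information between the seed and the eavesdropper's output. Biregularity bounds the largest posterior probability of the seed, and the second eigenvalue bounds its posterior collision probability. These two facts account for the two terms of the one-shot bound, and one bit of side information suffices to combine them.

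\subsection{Practical aspects}

The functions \eqref{eq:poly} can be evaluated and randomly inverted in time polynomial in the input length. The resulting schemes are therefore efficient whenever the error-correcting code is. Since $\lvert\mc S_n\rvert=\lvert\mc X_n\rvert$, they also meet the size condition of the seed reuse construction in \cite[Corollary 33]{WB}, which removes the need for common randomness.

\end{document}
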